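\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\qedsymbol}{Q.E.D.}
\allowdisplaybreaks

\begin{document}

\title[The continuity method for symplectic critical surfaces]
{The range of the continuity method for symplectic critical surfaces in a K\"ahler surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Li and Sun proved that the set of $\beta\geq0$ for which a K\"ahler surface contains a strictly stable $\beta$-symplectic critical surface is open, and conjectured that it is closed. We prove the converse of their theorem: every open subset of $[0,\infty)$ arises in this way from a compact K\"ahler surface. We then show that the deformation of a strictly stable symplectic minimal surface can stop at a finite value of $\beta$ for an open set of K\"ahler metrics, and that it can do so in a K\"ahler-Einstein surface.
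\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g,J,\omega)$ be a compact K\"ahler surface. All surfaces $\Sigma$ in $M$ will be closed, connected, oriented and immersed. The K\"ahler angle $\alpha$ of $\Sigma$ (\cite{CW}) is given by
$$\omega|_\Sigma=\cos\alpha\,d\mu,$$
and $\Sigma$ is called symplectic when $\cos\alpha>0$. For $\beta\geq 0$, a {\em $\beta$-symplectic critical surface} is a symplectic surface which is critical for
$$L_\beta=\int_\Sigma\frac{1}{\cos^\beta\alpha}\,d\mu .$$
It is {\em stable} if the second variation $II_\beta$ is nonnegative, and {\em strictly stable} if $II_\beta$ is positive on all nonzero normal fields.

The functional $L_0$ is the area, and $L_1$ was introduced by Han and Li \cite{HL}. In \cite{HLS1}, Han, Li and Sun proposed to find holomorphic curves by following a stable minimal surface from $\beta=0$ to $\beta=\infty$. They considered the set
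$$S(M,g)=\{\beta\geq0\mid \text{some $\beta$-symplectic critical surface is strictly stable}\}.$$
Using a theorem of White \cite{White}, they proved that it is open in $[0,\infty)$, and they conjectured that it is closed. As a step towards closedness they obtained in \cite{HLS2} a compactness theorem, under bounds on the genus and on $\int_\Sigma\cos^{-q}\alpha\,d\mu$ for some $q>4$. For later work on the gradient flow of $L_\beta$, see \cite{HLS3} and \cite{Wang}.

Our main result is that openness is the only restriction on $S(M,g)$.

\begin{theorem}\label{A}
For every relatively open set $\mathcal O\subset[0,\infty)$ there are an elliptic curve $E$ and a K\"ahler metric $g$ on $M=E\times\CP^1$ such that
$$S(M,g)=\mathcal O .$$
\end{theorem}

No condition is placed on the genus, the homology class or the area of the surfaces. The choice $\mathcal O=[0,1)$ shows that the conjecture is false even when there is a strictly stable symplectic minimal surface to start from.

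These metrics have a circle symmetry, so one may still hope that the method works for generic metrics, or for canonical ones. Let $\Sigma_0$ be a strictly stable symplectic minimal surface. By a {\em continuation of $\Sigma_0$ to $[0,b]$} we mean a family of strictly stable $\beta$-symplectic critical immersions, $0\leq\beta\leq b$, which starts at $\Sigma_0$ and is continuous in the $C^\infty$ topology. By \cite{HLS1}, one exists when $b$ is small.

\begin{theorem}\label{B}
For some elliptic curve $E$ there is a nonempty $C^\infty$-open set of K\"ahler metrics on $E\times\CP^1$, each of which has an embedded strictly stable symplectic minimal torus with no continuation to $[0,2]$.
\end{theorem}

\begin{theorem}\label{C}
Give the sextic
$$M_t=\{x_0^5x_2+x_2^6+x_1^5x_3+x_3^6+t\,x_0^4x_1^2=0\}\subset\CP^3$$
its K\"ahler-Einstein metric with $Ric=-g$. For every sufficiently small $t\neq0$ there are $\beta_1<\infty$ and an embedded strictly stable symplectic minimal sphere in $M_t$ with no continuation to $[0,\beta_1]$.
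\end{theorem}

The sign of the Einstein constant is necessary (Remark \ref{sign}). Theorems \ref{B} and \ref{C} concern the continuation of a given surface. They do not determine $S(M,g)$, to which unrelated surfaces may contribute.

For Theorem \ref{A} we use LeBrun's description \cite{LeBrun} of circle-invariant K\"ahler metrics, which reduces the problem to one on periodic orbits. The minimal sphere in Theorem \ref{C} comes from a rigid holomorphic curve, by the method of Arezzo \cite{Arezzo}. A symmetry of order five forces a double complex point on any continuation, and we prove that such a point causes instability for large $\beta$. The model for this step is the theorem of Schoen and Wolfson \cite{SW} that their Lagrangian cones of type $(p,q)$ are unstable when $|p-q|>1$, although our proof does not use it.

The paper is arranged as follows. Section 2 contains the variation formulas. In Section 3 we treat circle-invariant metrics, and in Section 4 we prove Theorems \ref{A} and \ref{B}. In Section 5 we prove the instability of double complex points, from which Theorem \ref{C} is deduced in Section 6.

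\section{First and Second Variation Formulas}

We need the variation formulas of \cite{HLS1} in a form which displays their dependence on $\beta$. For $\beta=0$, compare \cite{W} and \cite{MW}.

Let $F:\Sigma\to M$ be a symplectic immersion, $e_1,e_2$ an oriented orthonormal tangent frame, and $\nabla$ the connection of $F^*TM$. Subscripts $1,2$ refer to this frame. Let $I$ be the orthogonal complex structure on $F^*TM$ which induces the orientation of $M$ and satisfies $Ie_1=e_2$. The skew endomorphisms anticommuting with $J$ form a complex line bundle $\Lambda$ under left multiplication by $J$. A unitary map acts on $\Lambda$ by its determinant, so $\Lambda=F^*K_M^{-1}$.

Away from the complex points, where $\alpha=0$, there is a unit section $K$ of $\Lambda$ with $I=\cos\alpha\,J+\sin\alpha\,K$. Define $N$, $Q$ and a $1$-form $\vartheta$ by
$$N=-\sin\alpha\,J+\cos\alpha\,K,\qquad Q=JK=IN,\qquad \nabla K=\vartheta\,Q .$$
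Then $I,N,Q$ satisfy the quaternion relations, and $I-J/\cos\alpha=\tan\alpha\,N$. We also set
$$w=\frac1{\cos^{\beta}\alpha},\qquad U=U(\alpha)=\log\tan\frac\alpha2+\frac{\beta}{\cos\alpha},$$
so that $\sin\alpha\,dU=(1+\beta\tan^2\alpha)\,d\alpha$.

\begin{lemma}\label{first}
Let $\Sigma$ be a nonholomorphic $\beta$-symplectic critical surface. Then $\vartheta=-*dU$, and $e^UK$ extends to an antiholomorphic section of $\Lambda$ whose zeros are the complex points $q_j$. Their orders $k_j$ satisfy $\sum k_j=-c_1(M)[\Sigma]$. If $Ric=\lambda g$, then
\begin{equation}\label{lap}
\Delta U=2\pi\sum k_j\delta_{q_j}+\lambda\cos\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Consider the variation $\exp(\epsilon Z)$, where $Z$ is any section of $F^*TM$. Write its area form as $\nu\,d\mu$ and the pullback of $\omega$ as $\varpi\,d\mu$. Then $L_\beta=\int\nu^{\beta+1}\varpi^{-\beta}d\mu$, and at $\epsilon=0$
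$$\dot\nu=\langle I\nabla_1Z,e_2\rangle+\langle Ie_1,\nabla_2Z\rangle,\qquad
\dot\varpi=\langle J\nabla_1Z,e_2\rangle+\langle Je_1,\nabla_2Z\rangle .$$
Put $\Theta=w\big(I-\frac{\beta}{(\beta+1)\cos\alpha}J\big)$. Integration by parts gives
$$\dot L_\beta=(\beta+1)\int_\Sigma\langle(\nabla_1\Theta)e_2-(\nabla_2\Theta)e_1,Z\rangle\,d\mu ,$$
and differentiation gives
\begin{equation}\label{dTheta}
\nabla\Theta=w\sin\alpha\,(dU\,N+\vartheta\,Q).
\end{equation}
The endomorphism $(\nabla_1\Theta)I-\nabla_2\Theta$ is a combination of $N$ and $Q$ which kills $e_1$, so it vanishes. This means $\vartheta_1=U_2$ and $\vartheta_2=-U_1$. Hence the section
$$e^UK=\frac{e^{\beta/\cos\alpha}}{1+\cos\alpha}\,(I-\cos\alpha\,J),$$
which is smooth on all of $\Sigma$, is annihilated by $\nabla_1-J\nabla_2$. Its conjugate is a holomorphic section of $F^*K_M$, and the other assertions follow from the Poincar\'e-Lelong formula.
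\end{proof}

\begin{lemma}\label{second}
Let $\Sigma$ be a $\beta$-symplectic critical surface and $Z$ a section of $F^*TM$ supported away from the complex points. Put $DZ=\nabla_1Z+I\nabla_2Z$. Then
\begin{multline}\label{II}
\frac{II_\beta(Z^\perp)}{\beta+1}=\int_\Sigma w\Big\{|(DZ)^\perp|^2+\beta\tan^2\alpha\,\langle DZ,Qe_1\rangle^2\\
+\sin\alpha\,\langle(U_1Q-U_2N)DZ,Z\rangle+\mathcal R(Z)\Big\}\,d\mu,
\end{multline}
where $|\mathcal R(Z)|\leq C|Z|^2/\cos\alpha$ and $C$ depends only on a bound for the curvature of $M$.
\end{lemma}

\begin{proof}
At a critical surface the second variation depends only on $Z^\perp$. It equals
\begin{equation}\label{hess}
\int_\Sigma w\Big\{(\beta+1)\ddot\nu-\frac{\beta\ddot\varpi}{\cos\alpha}
+\beta(\beta+1)\Big(\dot\nu-\frac{\dot\varpi}{\cos\alpha}\Big)^2\Big\}d\mu .
\end{equation}
From $I-J/\cos\alpha=\tan\alpha\,N$ we get $\dot\nu-\dot\varpi/\cos\alpha=\tan\alpha\,\langle DZ,Qe_1\rangle$. Write $\equiv$ for equality up to curvature terms of the kind collected in $\mathcal R$. Then $\ddot\varpi\equiv2\langle J\nabla_1Z,\nabla_2Z\rangle$ and
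$$\ddot\nu\equiv\sum_i|(\nabla_iZ)^\perp|^2+2\det\big(\langle\nabla_iZ,e_j\rangle\big)
=|(DZ)^\perp|^2+2\langle I\nabla_1Z,\nabla_2Z\rangle .$$
It remains to compute $2\int\langle\Theta\nabla_1Z,\nabla_2Z\rangle$. We apply Stokes' theorem to $\langle\Theta Z,\nabla Z\rangle$ and use $\nabla_1\Theta=-(\nabla_2\Theta)I$:
$$2\int\langle\Theta\nabla_1Z,\nabla_2Z\rangle
\equiv\int\langle(\nabla_1\Theta)\nabla_2Z-(\nabla_2\Theta)\nabla_1Z,Z\rangle
=-\int\langle(\nabla_2\Theta)DZ,Z\rangle .$$
By (\ref{dTheta}), $\nabla_2\Theta=w\sin\alpha\,(U_2N-U_1Q)$, which gives (\ref{II}).
\end{proof}

\begin{remark}\label{sign}
{\rm If $Ric=\lambda g$ with $\lambda\geq0$, then (\ref{lap}) shows that a symplectic minimal surface has constant K\"ahler angle. Since $\int\dot\varpi=\int\ddot\varpi=0$, it is critical for every $\beta$. By (\ref{hess}), if it is strictly stable for $\beta=0$ then it is so for every $\beta$. Thus continuations always exist in this case.}
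\end{remark}

We shall also use the following consequence of ellipticity and the implicit function theorem (\cite[Sections 3 and 5]{HLS1}, \cite{White}). After a small change of $\beta$ and of the K\"ahler structure, there is exactly one critical surface near a given strictly stable one, up to reparametrization. It depends continuously on the data and is strictly stable.

\section{Circle-Invariant K\"ahler Metrics}

Let $g_0$ be a conformal metric on $S^2=\CP^1$, with area form $\omega_0$, Laplacian $\Delta_0$ and Gauss curvature $\kappa_0$. Let $u(t,z)$ be any smooth function on $(\R/2\pi\Z)\times S^2$. For a curve $z(t)$ in $S^2$ whose period is a multiple of $2\pi$, set
$$\mathcal A_\beta(z)=\int\Phi(v)\,dt,\qquad v=e^{u(t,z)}|\dot z|_{g_0},\qquad \Phi(v)=(1+v^2)^{\frac{\beta+1}2},$$
where the integral is over the period. We call the critical points of $\mathcal A_\beta$ {\em orbits}. We first realize $\mathcal A_\beta$ by a K\"ahler metric of the form given in \cite{LeBrun}.

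The elliptic operator $\Delta_0+e^{2u}\partial_t^2$ kills the constants, so its principal eigenvalue is zero. By the Krein-Rutman theorem its adjoint has a positive null function $W$:
$$\Delta_0W+(e^{2u}W)_{tt}=0 .$$
The function $\int_{S^2}e^{2u}W\omega_0$ of $t$ is affine and periodic, hence constant. So we can solve
$$r_t=W,\qquad \Delta_0r+(e^{2u}W)_t=0$$
on $\R\times S^2$, by solving the second equation at $t=0$ and integrating the first. The difference $r(t+2\pi,z)-r(t,z)$ is independent of $t$ and harmonic in $z$, so it is a constant $l_0>0$.

Fix $l>0$ and let $\theta\in\R/l\Z$. On $M=(\R/2\pi\Z)\times S^2\times(\R/l\Z)$ define $\eta=d\theta+r_y\,dx-r_x\,dy$, where $z=x+iy$ is any conformal coordinate, and
\begin{equation}\label{metric}
g=W\,dt^2+W^{-1}\eta^2+We^{2u}g_0,\qquad \omega=dt\wedge\eta+We^{2u}\omega_0 .
\end{equation}
The equation for $r$ says that $d\omega=0$. The $(1,0)$-forms are spanned by $dz$ and
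$$d(r+i\theta)=W\,dt+i\eta+(r_x-ir_y)\,dz .$$
Thus $g$ is a K\"ahler metric on $E\times\CP^1$, where $E=\mathbb C/(l_0\Z+il\Z)$. Its local geometry does not depend on $l$.

\begin{proposition}\label{reduce}
The torus $T_z$ parametrized by $(t,z(t),\theta)$ is symplectic, with $\tan\alpha=v$ and $L_\beta(T_z)=l\mathcal A_\beta(z)$. It is critical if and only if $z$ is an orbit. Every strictly stable $\beta$-symplectic critical surface in $M$ is a finite cover of $T_z$ for a nonconstant strictly stable orbit $z$.
\end{proposition}

\begin{proof}
On $T_z$ we have $\omega=dt\wedge d\theta$ and $d\mu=\sqrt{1+v^2}\,dt\wedge d\theta$. The first variation at $T_z$ is invariant under translation in $\theta$, so it vanishes if it vanishes on invariant fields. This proves the first two assertions.

Let $\Sigma$ be strictly stable. The flow of $\partial_\theta$ preserves $L_\beta$, so $II_\beta(\partial_\theta^\perp)=0$ and $\partial_\theta$ is tangent to $\Sigma$. Since $\omega(\partial_\theta,\cdot)=-dt$ and $\Sigma$ is symplectic, $t:\Sigma\to\R/2\pi\Z$ is a submersion. The components of its fibres are flow lines of $\partial_\theta$, and they are parametrized by a finite cover of $\R/2\pi\Z$. Hence $\Sigma$ covers some $T_z$. A nonzero variation of $z$ gives a variation of $\Sigma$ with nonzero normal part, so $z$ is a strictly stable orbit. It is not constant, because all constant curves of a given period have the same action.
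\end{proof}

Constant curves solve the Euler-Lagrange equation of $\mathcal A_\beta$, which is a regular second order system. Hence $v>0$ everywhere on a nonconstant orbit. Let $s$ be its $g_0$-arclength, ${}'=d/ds$, and let $T$, $n$, $k$ be its unit tangent, unit normal and geodesic curvature. In the next lemma $u$ is differentiated at fixed $t$.

\begin{lemma}\label{orbit}
Along a nonconstant orbit, $P=e^u\Phi'(v)$ satisfies
\begin{equation}\label{ode}
P'=Pu_T,\qquad k=u_n .
\end{equation}
The second variation in the direction $fn$ is
$$\mathcal N(f)=\int P\big\{f'^2+\big(\nabla^2u(n,n)-u_n^2-\kappa_0\big)f^2\big\}\,ds .$$
If the orbit is stable, then $\mathcal N(f)\geq0$ also for all $f$ with compact support on the line $s\in\R$.
\end{lemma}

\begin{proof}
The first variation is $\int P\,\delta(\log v)\,ds$. For the fields $fT$ and $fn$ we have $\delta\log v=f'+u_Tf$ and $\delta\log v=(u_n-k)f$ respectively. This gives (\ref{ode}). For the variation $\exp(\epsilon fn)$ we therefore have $\delta v=0$, while
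$$\delta^2\log v=f'^2+\big(\nabla^2u(n,n)-k^2-\kappa_0\big)f^2 .$$
This gives $\mathcal N$. On a stable orbit the first periodic eigenfunction of $\mathcal N$ is a positive supersolution on the line, which implies the last assertion.
\end{proof}

The parameter $\beta$ and the period do not appear explicitly in (\ref{ode}) or in $\mathcal N$. This is what lets us control all stable orbits at once.

\section{Realization of an Arbitrary Open Set}

We regard $S^2$ minus its poles as the cylinder $x\in\R/2\pi\Z$, $y\in\R$. Choose a smooth even function $\psi(y)$ with $\psi=-y^4$ near $0$, $\psi''<0$ for $y\neq0$, and $\psi'=-\tanh y$ for large $|y|$. Then $g_0=e^{2\psi}(dx^2+dy^2)$ is smooth on $S^2$, and $\kappa_0>0$ off the equator $y=0$. Let $\chi(y)$ be an even function of compact support, equal to $1$ near $0$. With $\xi=x-t$, we take
\begin{gather*}
u=\chi(y)\,(a+by^2),\\
a=\varepsilon(\sin t-\cos\xi),\qquad b=-\delta\,b_0(\xi)+b_1(t,\xi).
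\end{gather*}
Here $b_0\geq0$ is a fixed smooth $2\pi$-periodic function with $b_0=0$ for $|\xi|\leq\frac14$ and $b_0=1$ for $\frac12\leq|\xi|\leq\pi$. We first choose $\delta>0$ small, then $\varepsilon>0$ small, and last a smooth periodic function $b_1$ which is small in $C^2$. None of the smallness conditions will depend on $\beta$ or on the orbit.

\begin{lemma}\label{equator}
Every stable nonconstant orbit lies in the equator.
\end{lemma}

\begin{proof}
Fix $0<y_0\leq\frac1{10}$ such that $\psi=-y^4$ and $\chi=1$ for $|y|\leq y_0$. We claim that $|y|<y_0$ on the orbit when $u$ is small in $C^2$. Otherwise there are $u_i\to0$ and stable nonconstant orbits, for some values $\beta_i$, with $|y|\geq y_0$ at $s=0$. By (\ref{ode}) a subsequence converges locally to a complete geodesic of $g_0$, and $P/P(0)\to1$. Along this geodesic $\int(f'^2-\kappa_0f^2)\,ds\geq0$ for all $f$ with compact support. A long linear cutoff contradicts this, since $\kappa_0\geq0$ and $\kappa_0>0$ at $s=0$.

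Now apply Lemma \ref{orbit} with the flat metric in place of $g_0$ and with $\varphi=a+by^2-y^4$ in place of $u$. For $|y|\leq y_0$ we have
$$y^2\varphi_{yy}-y\varphi_y=-8y^4,\qquad |\varphi_y|,\ |\varphi_{xy}|\leq|y|,\qquad|\varphi_{xx}-\varphi_{yy}|\leq1 .$$
By (\ref{ode}), $(Py')'=P\varphi_y$. Multiplying by $y$ and by $y^3$, and integrating over a period, we obtain
$$\int Py'^2=-\int Py\varphi_y,\qquad 3\int Py^2y'^2=-\int Py^3\varphi_y\leq\int Py^4 .$$
Since $\nabla^2\varphi(n,n)=\varphi_{yy}+(\varphi_{xx}-\varphi_{yy})y'^2-2\varphi_{xy}x'y'$, the test function $f=y$ gives
\begin{align*}
0\leq\mathcal N(y)&\leq\int P\big(-8y^4+y^2y'^2+2|y|^3|y'|\big)\\
&\leq\int P\big(-7y^4+2y^2y'^2\big)\leq-6\int Py^4 .
\end{align*}
Hence $y\equiv0$.
\end{proof}

For an orbit in the equator we have $ds=|dx|$ and
\begin{equation}\label{Neq}
\mathcal N(f)=\int P\,(f'^2+2bf^2)\,ds,\qquad |P'|\leq\varepsilon P .
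\end{equation}

\begin{lemma}\label{strip}
On every stable nonconstant orbit, $|\xi|<\pi/2$ modulo $2\pi$.
\end{lemma}

\begin{proof}
Suppose that $\pi/2\leq|\xi|\leq\pi$ at $s=0$. We first show that
\begin{equation}\label{well}
\int_0^1b_0\,ds\geq c_0
\end{equation}
for an absolute constant $c_0>0$. On $[0,1]$ the function $\log\Phi'(v)=\log P-a$ varies by at most $5\varepsilon$. Moreover
$$\frac{d\log\Phi'}{d\log v}=\frac{1+\beta v^2}{1+v^2}$$
is positive, and is at least $\frac12$ for $v\leq1$. So $\min(v,1)$ varies by a factor of at most $2$ on $[0,1]$. Now $\xi'=\pm1-e^a/v$. If $v(0)\geq\frac1{100}$, then $|\xi'|$ is bounded by an absolute constant, and (\ref{well}) follows. If $v(0)<\frac1{100}$, then $\frac1{4v(0)}\leq-\xi'\leq\frac4{v(0)}$. Thus $\xi$ sweeps out an interval of length at least $\frac1{4v(0)}>25$, and $b_0=1$ on at least half of it. The integral is then at least $\frac1{32}$.

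Let $R=8/(\delta c_0)$. Take $f=1$ on $[0,1]$, $f=0$ outside $[-R,R+1]$, and $f$ linear in between. For small $\varepsilon$ we have $\frac12\leq P/P(0)\leq2$ on its support. Hence
$$\frac{\mathcal N(f)}{P(0)}\leq\frac4R-\delta c_0+4(2R+1)\sup|b_1| .$$
This is negative when $b_1$ is small, contrary to stability.
\end{proof}

Since $u$ is even in $y$, a curve which is critical among equatorial curves is an orbit, and its second variation is the direct sum of the equatorial part and $\mathcal N$. The equatorial problem does not involve $b$. We put $\tau=1/(1+\beta)$.

\begin{lemma}\label{family}
For each $\beta\geq0$ there is, up to iteration, exactly one equatorial orbit $z_\beta$ with $|\xi|<\pi/2$. It has period $2\pi$ and is strictly stable among equatorial curves. It is given by $x=t+\xi_\tau(t)$, where $\xi_\tau(t)$ is smooth in $(\tau,t)\in[0,1]\times\R$ and
\begin{equation}\label{xi}
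\xi_\tau(t)=\varepsilon(1+2\tau)\cos t+O(\varepsilon^2)\quad\text{in $C^1$ with respect to }(\tau,t).
\end{equation}
Along it, $(1+\beta)|\dot v|$ is bounded independently of $\beta$.
\end{lemma}

\begin{proof}
When $\dot x>0$, the Euler-Lagrange equation is
\begin{equation}\label{sys}
\dot\xi=ve^{-a}-1,\qquad \frac{\tau+(1-\tau)v^2}{v(1+v^2)}\,\dot v=-\varepsilon\tau(\cos t-\sin\xi).
\end{equation}
With $v=1+\varepsilon V$ it becomes
$$\dot\xi=\varepsilon\big(V-\sin t+\cos\xi+O(\varepsilon)\big),\qquad \dot V=-2\tau(\cos t-\sin\xi)+O(\varepsilon),$$
which is smooth in all variables, including at $\varepsilon=0$ and $\tau=0$. By (\ref{sys}), a solution is $2\pi$-periodic if
$$\int_0^{2\pi}\sin\xi\,dt=0,\qquad \frac1\varepsilon\int_0^{2\pi}\dot\xi\,dt=0 .$$
At $\varepsilon=0$ these equations for $(\xi(0),V(0))$ have the solution $(0,-1)$. Their Jacobian there is triangular with diagonal entries $2\pi$. The implicit function theorem gives solutions for small $\varepsilon$ and all $\tau\in[0,1]$. At $\varepsilon=0$ we have $V=-1-2\tau\sin t$, and (\ref{xi}) follows. The bound on $\dot v$ is read off from (\ref{sys}).

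Any equatorial orbit with $|\xi|<\pi/2$ has $\dot x>0$, because $\dot x$ never vanishes. In the coordinate $q=\int_0^\xi e^{-\varepsilon\cos\zeta}d\zeta$ we have
$$v=e^{\varepsilon\sin t}\big(\dot q+G(q)\big),\qquad G=e^{-\varepsilon\cos\xi},\qquad G''(q)=\varepsilon\cos\xi\;e^{\varepsilon\cos\xi}>0 .$$
Extend $\Phi$ by $1$ for $v\leq0$. It is then convex and nondecreasing, so the action is a convex functional of $q$ on the set $|\xi|<\pi/2$, for every period. At an orbit its second variation is
$$\int\big\{\Phi''(v)(\delta v)^2+\Phi'(v)e^{\varepsilon\sin t}G''(q)(\delta q)^2\big\}\,dt>0 .$$
Passing to a common period, we conclude that two such orbits coincide.
\end{proof}

We now choose $b_1$. Let $h$ be any smooth function on $[0,1]$. By (\ref{xi}) all the curves $\xi_\tau$ lie in $|\xi|<\frac14$, and $(t,\tau)\mapsto(t,\xi_\tau(t))$ is an embedding of $[-1,1]\times[0,1]$. So there is a smooth periodic function $\tilde h$ with $\tilde h(t,\xi_\tau(t))=h(\tau)$ for $|t|\leq1$. Put $b_1=\rho(t)\tilde h$, where $\rho\geq0$ is a nonzero bump function supported in $|t|<1$ modulo $2\pi$, and so small that Lemmas \ref{equator} and \ref{strip} apply. Along $z_\beta$ we have $b=\rho(t)h(\tau)$. By (\ref{Neq}) and Lemma \ref{family},
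\begin{equation}\label{switch}
\begin{gathered}
z_\beta\text{ is strictly stable if and only if }h(\tau)>0,\\
z_\beta\text{ is unstable if }h(\tau)<0 .
\end{gathered}
\end{equation}

Let $\Sigma_\beta=T_{z_\beta}$. A normal field on this embedded torus is the sum of its average $X_0$ under the circle action and a field $X_1$ of average zero. The two parts are orthogonal for $II_\beta$.

\begin{lemma}\label{modes}
If $l$ is small, then $II_\beta(X_1)>0$ for all $X_1\neq0$ and all $\beta\geq0$.
\end{lemma}

\begin{proof}
The curves $\xi_\tau$, $0\leq\tau\leq1$, form a compact family, so the local geometry of $\Sigma_\beta$ is bounded independently of $\beta$ and $l$. There are no complex points, and $(1+\beta)|d\alpha|\leq C$ by Lemma \ref{family}. Hence $\max w\leq C\min w$ and $\sin\alpha\,|dU|\leq C$. For a normal field $X$ we have $|(DX)^\top|\leq C|X|$, and integration by parts gives $\int|(DX)^\perp|^2\geq\int(|\nabla^\perp X|^2-C|X|^2)$. Dropping the second term of (\ref{II}), we obtain
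$$II_\beta(X)\geq(\beta+1)(\min w)\int_{\Sigma_\beta}\Big(\frac12|\nabla^\perp X|^2-C|X|^2\Big)d\mu .$$
The Poincar\'e inequality on the circles, in an invariant normal frame, gives $\int|\nabla^\perp X_1|^2\geq(C^{-1}l^{-2}-C)\int|X_1|^2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The set $\{1/(1+\beta)\mid\beta\in\mathcal O\}$ is relatively open in $[0,1]$. Choose a smooth $h\geq0$ which is positive exactly there, and take the metric (\ref{metric}) with $l$ as in Lemma \ref{modes}. If $\beta\in\mathcal O$, then $\Sigma_\beta$ is strictly stable by (\ref{switch}) and Lemma \ref{modes}.

Conversely, let $\beta\in S(M,g)$. By Proposition \ref{reduce} there is a strictly stable nonconstant orbit. By Lemmas \ref{equator}, \ref{strip} and \ref{family} it is an iterate of $z_\beta$. Thus $z_\beta$ is strictly stable, and $\beta\in\mathcal O$ by (\ref{switch}).
\end{proof}

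\begin{proof}[Proof of Theorem \ref{B}]
Let $g$ be the metric obtained from $h(\tau)=\tau-\frac12$. Then $\Sigma_0$ is strictly stable and $\Sigma_2$ is unstable. For $\beta\in[0,2]$, write the surfaces near $\Sigma_\beta$ as normal graphs $X=X_0+X_1$, measured in $C^{2,1/2}$.

The part of the Euler-Lagrange equation with average zero is solved by $X_1=0$ for every small $X_0$. By Lemma \ref{modes} its linearization in $X_1$ is invertible. So there is a small $r_0>0$, independent of $\beta\in[0,2]$, such that every critical graph with $\|X\|\leq r_0$ is invariant. If such a graph is stable, then $X=0$ by Lemmas \ref{equator}, \ref{strip} and \ref{family}.

Every K\"ahler metric near $g$ has a strictly stable symplectic minimal torus near $\Sigma_0$. Suppose that these tori have continuations to $[0,2]$ for a sequence of metrics $g_i\to g$. Stop the $i$-th continuation when the norm of its graph over $\Sigma_\beta$ first equals $r_0$, or at $\beta=2$ if this never happens. By elliptic estimates, a subsequence of the resulting graphs converges smoothly to a stable critical graph for $g$ with $\|X\|\leq r_0$. Either $\|X\|=r_0$ or $\beta=2$. Both are impossible, since $X=0$ and $\Sigma_2$ is unstable.
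\end{proof}

\section{Instability of a Double Complex Point}

In this section $M\subset\CP^3$ is a smooth sextic. Since $K_M=\mathcal O(2)$, it has a unique K\"ahler metric with $Ric=-g$ (\cite{Aubin}, \cite{Yau}). The integral of $\omega$ over a cycle is $4\pi$ times its degree.

\begin{theorem}\label{unstable}
Let $A\in H_2(M,\Z)$ be a class of degree one which is not represented by a line. There is $\beta_1<\infty$ such that, for $\beta\geq\beta_1$, every $\beta$-symplectic critical sphere in the class $A$ with a complex point of order two is unstable.
\end{theorem}

There is $\alpha_*\in(0,\pi/2)$ such that $\max\alpha\geq\alpha_*$ on every surface in the class $A$. Otherwise the compactness theorem for integral currents would give an integral cycle in $A$ calibrated by $\omega$. By King's theorem \cite{King} such a cycle is a positive sum of holomorphic curves, and one of degree one is a line. We put
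$$\alpha_0=\alpha_*/3,\qquad c=\cos\alpha_0,\qquad\sigma=\sin\alpha_0 .$$
The positive constants $C$ and $\kappa$ below depend only on $M$ and $\alpha_*$.

Let $F:\Sigma\to M$ be a sphere as in the theorem, with double complex point $q$. By Lemma \ref{first} there is no other complex point, and $\Delta U=4\pi\delta_q-\cos\alpha$. We first find a long thin neck around $q$.

\begin{lemma}\label{neck}
For large $\beta$ there is a disc $\Omega'\subset\Sigma$ with a conformal coordinate $z=e^{s+i\phi}$ centred at $q$, whose range includes $s\leq\kappa\beta$, such that $U=U(\alpha_0)+2s+h$ with
\begin{equation}\label{small}
\operatorname{Area}(\Omega')+\operatorname{diam}F(\Omega')+\sup_{\Omega'}|h|+\int_{\Omega'}|dh|^2d\mu\leq Ce^{-\kappa\beta}.
\end{equation}
\end{lemma}

\begin{proof}
For a domain $G\subset\Sigma$, let $|G|$ be its area, $|\partial G|$ its boundary length, and $m(G)=\int_G\omega$. Then
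\begin{equation}\label{iso}
m(G)\leq C|\partial G|^2\qquad\text{if }m(G)\leq2\pi .
\end{equation}
This is trivial unless $|\partial G|$ is small. In that case we cap off the boundary curves in $M$ by discs of total area at most $C|\partial G|^2$, and use that the periods of $\omega$ lie in $4\pi\Z$.

Suppose that $m(G)\leq2\pi$, that $-\Delta f=\cos\alpha$ in $G$, and that $f$ is constant on $\partial G$. On a nonempty regular level set of $f$ in $G$, (\ref{iso}) and the Schwarz inequality give
$$\int_{f=u}|\nabla f|=m(\{f>u\})\leq C\int_{f=u}|\nabla f|\int_{f=u}|\nabla f|^{-1}.$$
By the coarea formula,
\begin{equation}\label{osc}
u''-u'\leq C\,|\{u'<f<u''\}|\qquad\text{for }f|_{\partial G}\leq u'<u''\leq\max f .
\end{equation}

Choose a regular value $u_1$ of $U$ between $U(\alpha_*/2)$ and $U(2\alpha_*/3)$. Let $G$ be a component of $\{U>u_1\}$ on which $\alpha$ reaches $\alpha_*$. If $m(G)\leq2\pi$, then (\ref{osc}) gives $U(\alpha_*)-u_1\leq2\pi C/\cos\alpha_*$, which is false for large $\beta$. As $m(\Sigma)=4\pi$, there is exactly one such component. Therefore $\Omega=\Sigma\setminus\overline G$ has $m(\Omega)<2\pi$, and $\alpha<\alpha_*$ on $\Omega$.

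The components of $\Omega$ are discs, because $\Sigma$ is a sphere. Each contains $q$ by the minimum principle, since $U<u_1$ just outside $G$. So $\Omega$ is a single disc. Its area is bounded, and by (\ref{iso}) its subdomains satisfy $|G'|\leq C|\partial G'|^2$.

Map $\Omega$ conformally onto $|z|<1$ with $z(q)=0$, and let $\Omega_s=\{|z|<e^s\}$. As in Morrey's decay estimate, $|\Omega_s|\leq C|\partial\Omega_s|^2\leq C\frac{d}{ds}|\Omega_s|$, and so $|\Omega_s|\leq Ce^{\kappa s}$. The smooth function $f=U-u_1-2s$ vanishes on $\partial\Omega$ and satisfies $-\Delta f=\cos\alpha$. By (\ref{osc}), $0\leq f\leq C$. Define $s_0$ by $u_1+2s_0+f(q)=U(\alpha_0)$. Then $s_0\leq-\kappa\beta$.

On $\Omega_{s_0/4}$ write $f=f_1+f_2$, where $f_2$ is harmonic and $f_1$ vanishes on the boundary. By (\ref{osc}), $0\leq f_1\leq C|\Omega_{s_0/4}|$, and $\int|df_1|^2=\int f_1\cos\alpha$. Since $|f_2|\leq C$, the oscillation and the energy of $f_2$ on $\Omega_{s_0/2}$ are at most $Ce^{s_0/4}$. Thus $h=f-f(q)$ has the required bounds on $\Omega_{s_0/2}$.

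Finally choose $s_1\in[\frac{s_0}2-1,\frac{s_0}2]$ with $|\partial\Omega_{s_1}|^2\leq2\pi|\Omega_{s_0/2}|$, and put $\Omega'=\Omega_{s_1}$. Consider the balls $B_r\subset M$ about a point of $F(\Omega')$. As long as they miss $F(\partial\Omega')$, the function $V(r)=|\Omega'\cap F^{-1}(B_r)|$ satisfies $V\leq C(V')^2$ almost everywhere, so $r^2\leq CV\leq C|\Omega'|$. This bounds the diameter. We finish by replacing $s$ with $s-s_0$.
\end{proof}

The second term of (\ref{II}) has a factor $\beta$, so a destabilizing field must nearly satisfy $\langle DZ,Qe_1\rangle=0$. We have no control of the direction $Qe_1$ on the neck. The next lemma shows that none is needed.

\begin{lemma}\label{model}
Let $I_0,Q$ be anticommuting orthogonal complex structures on $\R^4$, and let
$$\mathcal D=\partial_s+I_0\partial_\phi+\sigma Q$$
on $\R\times S^1$, where $S^1=\R/2\pi\Z$. For every measurable unit vector field $e:\R\times S^1\to\R^4$ there is $Y:\R\times S^1\to\R^4$ such that
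\begin{equation}\label{neg}
\langle\mathcal DY,e\rangle=0,\qquad\int\big\{|\mathcal DY|^2+2\sigma\langle Q\mathcal DY,Y\rangle\big\}\,ds\,d\phi\leq-1,
\end{equation}
and $\|Y\|_{W^{1,4}([j,j+1]\times S^1)}\leq Ce^{-c|j|}$ for $j\in\Z$. The constant $C$ does not depend on $e$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the pointwise projection onto $e^\perp$, and let $R(s)=e^{-\sigma sQ}$. Given vectors $v_0,\dots,v_{T-1}\in\R^4$, set $f=\Pi Rv_j$ on $[j,j+1)\times S^1$ and $f=0$ elsewhere. We solve $\mathcal DY=f$ by
$$Y=Ry+Y^\sharp,\qquad y(s)=\int_{-\infty}^sR^{-1}\bar f,$$
where $\bar f$ is the mean of $f$ over $S^1$ and $Y^\sharp$ has mean zero. To find $Y^\sharp$, note that $(I_0\partial_\phi+\sigma Q)^2=-\partial_\phi^2-\sigma^2$. So on the mode $e^{i\zeta s+im\phi}$ with $m\neq0$, the inverse of $\mathcal D$ is
$$\frac{imI_0+\sigma Q-i\zeta}{\zeta^2+m^2-\sigma^2}.$$
This defines $Y^\sharp$ with $\|Y^\sharp\|_{L^2}\leq C\|f\|_{L^2}$. Outside $0\leq s\leq T$ its $m$-th mode decays at the exponential rate $\sqrt{m^2-\sigma^2}\geq c$.

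Let $P_j$ be the mean of $R^{-1}\Pi R$ over $[j,j+1]\times S^1$. It is a symmetric matrix with $0\leq P_j\leq1$ and trace $3$. We have $y(j+1)-y(j)=P_jv_j$, and $|y'|\leq|v_j|$ on $[j,j+1]$. Hence the integral in (\ref{neg}) is at most
\begin{equation}\label{sum}
C\|f\|_{L^2}^2+4\pi\sigma\int\langle Qy',y\rangle\,ds
\leq C\sum_j|v_j|^2+4\pi\sigma\sum_{i<j}\langle QP_jv_j,P_iv_i\rangle ,
\end{equation}
where $C$ does not depend on $T$.

Fix an integer $n$. By the pigeonhole principle there is $T=T(n)$ such that some $20n$ of $P_0,\dots,P_{T-1}$ lie within $10^{-4}$, in operator norm, of one of them, say $P$. We put $v_j=0$ for all other indices. The matrix $P$ has three eigenvalues which are at least $\frac12$. The span of the corresponding eigenvectors is a hyperplane, so it contains a unit vector $a$ together with $Qa$.

Divide the chosen indices into five consecutive groups of $4n$. In each group choose $|v_j|\leq2$ so that $Pv_j$ takes the values $a,Qa,-a,-Qa$ in this order, each $n$ times. Then multiply the vectors of the $p$-th group by a number $\lambda_p$, where $\sum_{p=1}^5\lambda_p^2=1$. The condition $\sum P_jv_j=0$ consists of four linear equations in the $\lambda_p$, so we may impose it. It makes $y$ compactly supported.

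In each group the vectors $Pv_j$ trace a closed square, and we find
$$\sum_{i<j}\langle QPv_j,Pv_i\rangle=-2n^2\sum_p\lambda_p^2=-2n^2 .$$
Replacing $P$ by the $P_j$ changes this sum by less than $n^2$. So (\ref{sum}) is at most $Cn-4\pi\sigma n^2$, and we fix $n$ so that this is at most $-1$. Since $T$ is now fixed and $|f|\leq2$, the interior $L^4$ estimates for the elliptic operator $\mathcal D$ give the stated bound on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
By (\ref{small}), $F(\Omega')$ lies in a ball which carries a unitary frame with connection forms bounded by $C$. In this frame $K=e^{\theta J}K_0$, where $K_0$ is a constant matrix. By Lemma \ref{first}, the angle $\theta$ changes by $-4\pi$ around $q$. Thus $e^{\theta J/2}$ is single-valued on $\Omega'\setminus\{q\}$; this is where the order two is essential.

Rotate the frame by $e^{\theta J/2}$. Then $J$, $K$ and $Q$ become constant matrices. The form $d\theta-\vartheta$ is bounded in the induced metric, and $\vartheta=-2\,d\phi-*dh$. In the new frame, therefore,
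$$\nabla=d-J\,d\phi+B,\qquad\int_{\Omega'}|B|^2d\mu\leq Ce^{-\kappa\beta}.$$
The last integral is conformally invariant, and so are the terms of (\ref{II}) other than $\mathcal R$. We compute them in the coordinates $(s,\phi)$, with $e_1$ in the direction of $\partial_s$. Since $-IJ=\cos\alpha+\sin\alpha\,Q$,
$$DZ=Z_s+IZ_\phi+(\cos\alpha+\sin\alpha\,Q)Z+O(|B||Z|).$$

We have $U'(\alpha)\geq\beta\sin\alpha$ and $\frac{d\log w}{dU}=\cos\alpha\,\frac{\beta\tan^2\alpha}{1+\beta\tan^2\alpha}$. So Lemma \ref{neck} gives, on $|s|\leq2\beta^{1/4}$,
\begin{equation}\label{freeze}
|\alpha-\alpha_0|\leq\frac{C(1+|s|)}\beta,\qquad w=c^{-\beta}e^{2cs}\big(1+O(\beta^{-1/2})\big).
\end{equation}
Apply Lemma \ref{model} with $I_0=cJ+\sigma K$ and with $e=Qe_1$ on this region, extended arbitrarily. Let $\chi(s)$ be a cutoff with bounded derivative, equal to $1$ for $|s|\leq\beta^{1/4}$ and to $0$ for $|s|\geq2\beta^{1/4}$. Put $Z=\chi e^{-cs}Y$. By (\ref{freeze}), the bound on $B$, and the boundedness and exponential decay of $Y$,
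$$e^{cs}DZ=\mathcal DY+\mathcal E,\qquad\|\mathcal E\|_{L^2}\leq C/\beta .$$

We insert $Z$ in (\ref{II}), which extends to $W^{1,2}$ fields by density, and multiply by $c^\beta$. Since $\langle\mathcal DY,e\rangle=0$, the second term contributes at most $C\beta\|\mathcal E\|_{L^2}^2\leq C/\beta$. The curvature term contributes at most $C\operatorname{Area}(\Omega')$. In the third term,
$$\sin\alpha\,(U_sQ-U_\phi N)=2\sigma Q+O(\beta^{-3/4})+O(|dh|).$$
Using $|(DZ)^\perp|\leq|DZ|$ and (\ref{small}), we obtain
$$\frac{c^\beta}{\beta+1}II_\beta(Z^\perp)\leq\int\big\{|\mathcal DY|^2+2\sigma\langle Q\mathcal DY,Y\rangle\big\}\,ds\,d\phi+C\beta^{-1/2}.$$
By (\ref{neg}) this is negative for large $\beta$.
\end{proof}

\section{A K\"ahler-Einstein Example}

\begin{proof}[Proof of Theorem \ref{C}]
The surface $M_0$ is smooth, hence so is $M_t$ for small $t$. The K\"ahler-Einstein metrics depend smoothly on $t$, by the implicit function theorem for the Monge-Amp\`ere equation. By uniqueness they are invariant under the automorphism
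$$\gamma[x_0:x_1:x_2:x_3]=[x_0:\zeta x_1:\zeta^2x_2:\zeta^2x_3],\qquad\zeta=e^{2\pi i/5}.$$
The point $p=[1:0:0:0]\in M_t$ is an isolated fixed point, and $\gamma$ acts on $T_pM_t$ with eigenvalues $\zeta,\zeta^2$.

The line $\ell=\{x_2=x_3=0\}\subset M_0$ has normal bundle $\mathcal O(-4)$. A compact holomorphic curve is a stable minimal surface whose Jacobi fields are the holomorphic normal fields (\cite{Simons}). So $\ell$ is strictly stable. As in \cite{Arezzo}, it persists as an embedded strictly stable symplectic minimal sphere in $M_t$. Let $A$ be the class of this sphere.

We claim that no line represents $A$ when $t\neq0$ is small. Otherwise such lines would converge, along a sequence $t\to0$, to a line in $M_0$ having intersection number $-4$ with $\ell$. This limit must be $\ell$. The lines are therefore given by $x_2=l_2$, $x_3=l_3$, where $l_2,l_3$ are linear forms in $x_0,x_1$ which tend to zero and satisfy
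$$x_0^5l_2+x_1^5l_3+l_2^6+l_3^6+t\,x_0^4x_1^2=0 .$$
The coefficients of $x_0^6$, $x_0^5x_1$, $x_0x_1^5$ and $x_1^6$ give $|l_2|+|l_3|\leq C(|l_2|+|l_3|)^6$. So $l_2=l_3=0$, and then $t=0$, a contradiction.

Fix such a $t$, and let $\beta_1$ be given by Theorem \ref{unstable}. Suppose that the minimal sphere has a continuation to $[0,\beta_1]$. Varying first $t$ and then $\beta$, we get a path of strictly stable critical immersions $F$ of $S^2$ which starts at $\ell$. Consider the following property, which holds for $\ell$.

\smallskip
\noindent$(*)$ There is an orientation-preserving diffeomorphism $\hat\gamma$ with $\gamma\circ F=F\circ\hat\gamma$. It has a fixed point $q$ with $F(q)=p$, at which it rotates by $2\pi/5$.
\smallskip

This property is closed along the path, because $\hat\gamma$ is an isometry of the induced metric. It is also open. Indeed, by the local uniqueness of strictly stable surfaces, a nearby immersion on the path has a symmetry close to $\hat\gamma$. The nondegenerate fixed point $q$ persists. Its image is a fixed point of $\gamma$ near $p$, hence equals $p$. The angle of rotation is a multiple of $2\pi/5$, hence is unchanged. So $(*)$ holds at $\beta=\beta_1$.

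The sphere at $\beta_1$ is not holomorphic, since $A$ contains no line. Let $k$ be the order of vanishing of $e^UK$ at $q$. This section is antiholomorphic and equivariant, and $\gamma$ acts on $\Lambda_q$ by $\zeta\cdot\zeta^2$. Comparing leading terms gives $\zeta^{-k}=\zeta^3$, that is, $k\equiv2\pmod 5$. By Lemma \ref{first}, $0\leq k\leq2$. Thus $q$ is a complex point of order two, and the sphere is unstable by Theorem \ref{unstable}. This contradiction proves the theorem.
\end{proof}

\end{document}
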